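# A short proof of the Kwaśnicki–Małecki–Ryznar estimate for the supremum of a Lévy process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwaśnicki, Małecki and Ryznar proved a uniform two-sided estimate for the distribution function of the supremum of a Lévy process. We derive it from Wald's identity, by stopping the ladder process at the first long excursion from the supremum. No Laplace transform of the law of the supremum is used. The argument applies to every Lévy process and improves the constants.

## 1. The theorem and what is new

Let $X$ be a real Lévy process with $X_0=0$, not identically zero, and let $M_t=\sup_{s\le t}X_s$. Let $L$ be the local time of $M-X$ at $0$. The ascending ladder process is $(A,H)$, where $A=L^{-1}$ is the right-continuous inverse and $H_s=X_{A_s}$. It is a possibly killed bivariate subordinator. We regard killing as a jump to $(\infty,\infty)$ at time $\zeta=L_\infty$.

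The Laplace exponent of $A$, written $\kappa(z,0)$ in [KMR], and the renewal function of $H$ are

$$
\kappa(z)=bz+\int_{(0,\infty]}(1-e^{-zu})\,\Pi(du),\qquad V(x)=\int_0^\infty \mathbf P(H_s<x)\,ds .
$$

Here $b\ge0$, the killing rate is $\Pi(\{\infty\})$, and $0<V(x)<\infty$ for $x>0$. Put

$$
n(t)=\Pi((t,\infty]),\qquad \beta=\frac{e}{e-1}.
$$

The main theorem of [KMR] is the following. (Its hypotheses exclude the zero process.)

**Theorem A** ([KMR, Theorem 3.1]). *Suppose that $K(s)=\int_s^\infty\kappa(z)z^{-2}\,dz$ is finite for $s>0$ and that $\kappa(z)/z$ is unbounded near $0$. Then, for $t,x>0$,*

$$
\min\Big(\frac{e-1}{8e^2},\ \frac{zt}{2e}\,\kappa(1/t)V(x)\Big)\le \mathbf P(M_t<x)\le\min\big(1,\ \beta\kappa(1/t)V(x)\big),
$$

*where $z\in(0,1/t)$ solves $\kappa(z)/z=\frac{4e^2}{e-1}K(1/t)$.*

We prove a stronger statement, which needs neither hypothesis.

**Theorem 1.** *For all $t,x,z>0$,*

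$$
\frac{n(t)V(x)}{1+n(t)V(x)}\le \mathbf P(M_t<x)\le \beta\kappa(1/t)V(x), \tag{1}
$$

$$
n(t)\ge\kappa(z)-\beta zt\,\kappa(1/t). \tag{2}
$$

*Consequently Theorem A holds, with $\frac{e-1}{8e^2}$ improved to $\frac12$ and $\frac{zt}{2e}$ improved to $7zt$.*

### Previous work

The only proof of Theorem A that I know is the original one. It expresses the Laplace transform of $t\mapsto\mathbf P(M_t<x)$ through a discounted renewal function $V^z$, and bounds $V^z$ from below. It then splits the Laplace integral at a tuned point, substitutes the upper bound twice, and covers the remaining times by a continuity argument. Later work such as [G] uses the result as a tool.

Several related results are known.

- Chaumont and Małecki [CM] bound the density of $M_t$ in terms of $n$ and $V'$, assuming bounded transition densities. Their bounds hold for $x\le x_0$ and $t\ge t_0$, with unspecified constants.
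- Denisov and Wachtel [DW, Lemma 12] prove the random walk upper bound by truncation and Wald's identity. Our upper bound is their argument in continuous time.
- The principle that a stopped heavy-tailed sum is large because of one large summand is classical in asymptotic form; see Greenwood and Monroe [GM].

### What is new

To my knowledge, the lower bound in (1) and the resulting proof of Theorem A are new. The function $V^z$, the Laplace identity, the splitting and the continuity argument all disappear. We keep one idea from [KMR], credited there to [B, Lemma VI.21]: after a restart, the expected remaining local time below level $x$ is at most $V(x)$.

Sections 2 and 3 contain the whole proof. Section 4 recovers the two main applications in [KMR], with improvements, and adds a converse. The integral formula of [KMR, Theorem 4.1] is a separate result and is not treated here.

## 2. Standard facts

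We use the strong Markov property of $(A,H)$ and two textbook facts; see [B, Section O.5 and Chapters IV and VI].

**Wald's identity.** If $R\le\zeta$ is a stopping time of $(A,H)$ and $g\ge0$ is a Borel function on $(0,\infty]$, then

$$
\mathbf E\sum_{s\le R,\ \Delta A_s>0}g(\Delta A_s)=\mathbf ER\cdot\int g\,d\Pi . \tag{W}
$$

This is the compensation formula for the jumps of $A$, with the predictable integrand $\mathbf 1_{\{s\le R\}}$.

**First passage occurs at a ladder time.** For $x>0$ let

$$
\tau=\inf\{u:X_u\ge x\},\qquad S=\inf\{s:H_s\ge x\}\le\zeta .
$$

Then

$$
\mathbf ES=V(x),\qquad \mathbf P(M_t<x)=\mathbf P(\tau>t),\qquad \tau=A_S\ \text{ a.s.} \tag{3}
$$

The first equality is Fubini's theorem, and the second is quasi-left-continuity of $X$.

We recall why the third needs no regularity assumption. If $A_S<\infty$, then $X_{A_S}=H_S\ge x$, so $\tau\le A_S$. If $\tau<\infty$, then $X_\tau=M_\tau\ge x$, and $\tau=A_s$ for some $s$. Indeed, when $0$ is regular for $M-X$, the strong Markov property shows that $L$ increases immediately after $\tau$. Otherwise the finite values of $A$ are, by construction, exactly the times at which $X=M$. Since $H_s\ge x$, we get $S\le s$ and $A_S\le\tau$.

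## 3. Proof of Theorem 1

Fix $t,x>0$ and write $p=\mathbf P(M_t<x)=\mathbf P(A_S>t)$ and $V=V(x)=\mathbf ES$.

**Lower bound.** Let $T$ be the time of the first jump of $A$ larger than $t$, killing included. If $T\le S$, then $A_S>t$. The number of such jumps in $[0,S\wedge T]$ is $\mathbf 1_{\{T\le S\}}$, so (W) gives

$$
n(t)\,\mathbf E(S\wedge T)=\mathbf P(T\le S)\le p .
$$

On $\{T<S\}$ the ladder process is alive at time $T$, and $H$ has at most $x$ left to climb. By the strong Markov property,

$$
\mathbf E(S-T)^+\le \mathbf P(T<S)\,V\le pV .
$$

Since $S=S\wedge T+(S-T)^+$, we obtain $n(t)V\le p+p\,n(t)V$. This is the lower bound in (1).

**Upper bound.** Since $\min(1,y)\le\beta(1-e^{-y})$ for $y\in[0,\infty]$,

$$
m(t):=\frac bt+\int\min(1,u/t)\,\Pi(du)\le\beta\kappa(1/t).
$$

We have $\tau=bS+\sum_{s\le S}\Delta A_s$, and $\min(1,\cdot)$ is subadditive. Hence (W) gives

$$
p\le \mathbf E\min(1,\tau/t)\le m(t)V\le\beta\kappa(1/t)V. \tag{4}
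$$

**Inequality (2).** In the formula for $\kappa(z)$, bound $1-e^{-zu}$ by $zu$ for $u\le t$ and by $1$ for $u>t$. This gives

$$
\kappa(z)\le zt\,m(t)+n(t)\le\beta zt\,\kappa(1/t)+n(t).
$$

**Theorem A.** Since $\kappa$ increases, $K(1/t)\ge t\kappa(1/t)$. So the number $z$ in Theorem A exists by the intermediate value theorem, and it satisfies $\kappa(z)\ge4e\beta\,zt\,\kappa(1/t)$. By (2),

$$
n(t)\ge(4e-1)\beta\,zt\,\kappa(1/t)\ge14\,zt\,\kappa(1/t).
$$

As $y/(1+y)\ge\frac12\min(1,y)$, inequality (1) yields $p\ge\min\big(\frac12,\ 7zt\,\kappa(1/t)V\big)$. ∎

## 4. Consequences

### Scaling conditions

Following [KMR], consider the condition that, for some $c>0$ and $\rho\in(0,1)$,

$$
\kappa(z_2)/\kappa(z_1)\le c\,(z_2/z_1)^\rho .
$$

Call it $(\mathrm U_0)$ if it holds for $0<z_1<z_2<1$, and $(\mathrm U_\infty)$ if it holds for $1<z_1<z_2$. We ask when there is a constant $C>0$ such that

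$$
\mathbf P(M_t<x)\ge C\min\big(1,\kappa(1/t)V(x)\big)\quad\text{for all }x>0. \tag{5}
$$

The matching upper bound always holds, by (1).

**Corollary 2.**

1. *Estimate (5) holds uniformly in $t\ge1$ if and only if $(\mathrm U_0)$ holds.*
2. *If $(\mathrm U_\infty)$ holds and $\kappa(z)/z\to\infty$ as $z\to0$, then (5) holds uniformly in $t\le1$.*
3. *If $(\mathrm U_0)$ and $(\mathrm U_\infty)$ hold, then (5) holds uniformly in $t>0$.*

This contains [KMR, Corollary 3.2]. In part 1, that result gives only sufficiency, under the additional assumption $K(1)<\infty$.

*Proof.* For sufficiency, by (1), we only need to bound $n(t)/\kappa(1/t)$ from below. Choose $\varepsilon\in(0,1)$ with $\gamma:=\varepsilon^\rho/c-\beta\varepsilon>0$. Then (2) with $z=\varepsilon/t$ gives $n(t)\ge\gamma\kappa(1/t)$. This holds for $t\ge1$ under $(\mathrm U_0)$, and for $t\le\varepsilon$ under $(\mathrm U_\infty)$.

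In part 2, inequality (2) with $t=1$ and small $z$ gives $n(1)>0$. So for $\varepsilon\le t\le1$ the ratio is at least $n(1)/\kappa(1/\varepsilon)>0$. Part 3 follows because $(\mathrm U_0)$ implies $\kappa(z)/z\to\infty$ as $z\to0$.

For necessity in part 1, take $x=1$ and put $I(t)=\mathbf E\min(\tau,t)=\int_0^t\mathbf P(\tau>u)\,du$. Since $\kappa(1/t)$ is bounded for $t\ge1$, (5) and (4) give a constant $a>0$ with

$$
a\,t\kappa(1/t)\le t\,\mathbf P(\tau>t)\le I(t)\le\beta V(1)\,t\kappa(1/t),\qquad t\ge1 .
$$

Hence $tI'(t)\ge\delta I(t)$ for almost every $t\ge1$, with some $\delta\in(0,1)$. Thus $t^{-\delta}I(t)$ increases on $[1,\infty)$. It is comparable to $t^{1-\delta}\kappa(1/t)$, which gives $(\mathrm U_0)$ with $\rho=1-\delta$. ∎

### Symmetric processes

Let $X$ be symmetric with characteristic exponent $\Psi$. If $X$ is not compound Poisson, then with the usual normalisation of $L$ the Wiener–Hopf factorisation gives ([B, Chapter VI], [F, Corollary 9.7])

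$$
\kappa(z)=\sqrt z,\qquad J(x):=\int_0^\infty e^{-u}V(xu)\,du=\exp\Big(-\frac1\pi\int_0^\infty\frac{\log\Psi(u/x)}{1+u^2}\,du\Big).
$$

In this case $n(t)=1/\sqrt{\pi t}$ and $m(t)=2/\sqrt{\pi t}$. So (1) and (4) give

$$
\frac{V(x)}{V(x)+\sqrt{\pi t}}\le\mathbf P(M_t<x)\le\frac{2V(x)}{\sqrt{\pi t}} . \tag{6}
$$

**Corollary 3.** *If $X$ is symmetric and both $\Psi(\xi)$ and $\xi^2/\Psi(\xi)$ increase on $(0,\infty)$, then for all $t,x>0$,*

$$
\frac1{1+6\sqrt{t\Psi(1/x)}}\le\mathbf P(M_t<x)\le\frac7{\sqrt{t\Psi(1/x)}} .
$$

With $r=\sqrt{t\Psi(1/x)}$, the corresponding bounds in [KMR, Theorem 4.6] are $\min\big(\frac1{100},\frac1{20000\,r}\big)$ and $10/r$.

*Proof.* Suppose first that $X$ is not compound Poisson. We estimate $V$ by the method of [KMR, Theorem 4.4]. The hypotheses give

$$
\min(1,u^2)\le\frac{\Psi(u/x)}{\Psi(1/x)}\le\max(1,u^2).
$$

Also

$$
\frac1\pi\int_0^1\frac{|\log u^2|}{1+u^2}\,du=\frac1\pi\int_1^\infty\frac{\log u^2}{1+u^2}\,du\le\frac2\pi<\log2 .
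$$

Hence $\frac12\le J(x)\sqrt{\Psi(1/x)}\le2$. The renewal function is increasing and subadditive, so

$$
e^{-1}V(x)\le J(x)\le V(x)\int_0^\infty e^{-u}\lceil u\rceil\,du=\beta V(x).
$$

Therefore $1/(2\beta)\le V(x)\sqrt{\Psi(1/x)}\le2e$. Insert this in (6), and note that $2\beta\sqrt\pi<6$ and $4e/\sqrt\pi<7$.

If $X$ is compound Poisson, apply the result to $X+\varepsilon B$, where $B$ is an independent Brownian motion. This process satisfies the same hypotheses. Letting $\varepsilon\to0$ gives the bounds at continuity points of $x\mapsto\mathbf P(M_t<x)$. They extend to all $x$ because this function is left-continuous and $\Psi$ is continuous. ∎
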